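\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\id}{\operatorname{id}}
\newenvironment{pf}[1][Proof]{\medskip\noindent\textbf{#1:} }{\ $\diamond$\medskip}

\begin{document}

\title{Homotheties, Flows and Rigidity for Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_1,G_2$ be cocompact Kleinian groups in dimension at least three, and let $h$ be a quasiconformal, non-conformal homeomorphism of the sphere at infinity. Biswas proved that the closed group generated by $G_1$ and $h^{-1}G_2h$ contains a non-trivial one-parameter subgroup. We give a short proof which makes no use of fixed points of group elements, and whose only estimate is the mean value inequality. It rests on the fact that linear maps normalize the group of homotheties, which is transitive on hyperbolic space. The flow obtained consists of conformal maps, and it follows that the closed group contains every orientation-preserving conformal map. Pattern rigidity is an immediate consequence.
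\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the main theorem of Biswas \cite{Bi}, which produces a flow from two cocompact Kleinian groups and a non-conformal quasiconformal map. We first find elements which are $C^1$-close to the identity on a ball, and then magnify them until they become translations.

\subsection{Statement of results}

A cocompact group can undo any magnification of the sphere at infinity, up to a bounded error. This makes it possible to replace a map by its derivative at a point, a method which underlies the rigidity theorems of Mostow \cite{Mo}, Tukia \cite{Tu} and Schwartz \cite{Sc1,Sc2}, and the work on patterns of Biswas--Mj \cite{BM} and Biswas \cite{Bi}. In \cite{Sc2,BM,Bi} the decisive magnifications are made by group elements with carefully chosen fixed points. Here they are all made by \emph{homotheties} $x\mapsto\lambda x+v$, $\lambda>0$, and the groups serve only to bring them back into a compact set.

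Fix $N\geq 3$, put $n=N-1$, and identify $\partial\Hy^N$ with $S^n=\R^n\cup\{\infty\}$. We write $\Homeo$ for the topological group of homeomorphisms of $S^n$ with the uniform topology, and $\Conf$ for the Lie group of conformal (that is, M\"obius) maps, of either orientation. Invertible affine maps of $\R^n$ act on $S^n$ by fixing $\infty$. Throughout, $G,G_1,G_2$ are cocompact Kleinian groups, that is, discrete cocompact subgroups of $\Conf$. We begin with a criterion for the existence of a flow:

\begin{theorem}\label{flow}
Let $H$ be a closed subgroup of $\Homeo$ containing $G$, and let $K\subset\R^n$ be a closed ball. Suppose that $f_j\in H$ are $C^1$ on $K$, that $f_j\to\id$ in $C^1(K,\R^n)$, and that no $f_j$ is the identity on a non-empty open subset of $K$. Then $H$ contains a conformal conjugate of a translation flow $(x\mapsto x+tv)_{t\in\R}$ with $v\neq0$.
\end{theorem}

Indeed, at the scale of its own displacement $f_j$ looks like a unit translation. Seen from far away, the powers of a translation look like a flow.

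Elements close to the identity will come from the following non-discreteness statement:

\begin{theorem}\label{coset}
If $A\in GL_n(\R)$ is not conformal, then the double coset $G_2AG_1$ contains pairwise distinct maps $\beta_jA\alpha_j^{-1}$, $j\geq 1$, where $(\alpha_j)$ and $(\beta_j)$ are convergent sequences in $\Conf$.
\end{theorem}

Up to a bounded factor every element of $G_1$ is a homothety, and a homothety can be moved across $A$ and absorbed by $G_2$. The resulting maps are told apart by the point at which they are singular.

Together with one zoom at a point of differentiability, these two statements give the main theorem, which is \cite[Theorem 1.4]{Bi} with the flow identified:

\begin{theorem}\label{main}
Let $h$ be a quasiconformal homeomorphism of $S^n$ which is not conformal. Then $\hat G=\overline{\langle G_1,h^{-1}G_2h\rangle}$ contains a non-trivial one-parameter subgroup, conformally conjugate to a flow of translations. In particular $\hat G$ is not discrete.
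\end{theorem}

The proof in \cite{Bi}, which is the only earlier one we know, also starts by replacing $h$ with a linear map. It then shows that, in the absence of flows, this map must match the fixed point pairs of $G_1$ with those of $G_2$. That step needs a quantitative density estimate for fixed points, expansions of commutators, and a second-order computation at a common fixed point. The proof ends with a lemma of Schwartz on eccentric maps and an Euler formula for almost affine maps. None of these is needed below. (We do not reprove the auxiliary Theorems 1.1--1.3 of \cite{Bi}, which concern fixed points and have their own interest.)

Since our flow is conformal, the conclusion improves itself:

\begin{cor}\label{all}
Under the hypotheses of Theorem \ref{main}, $\hat G$ contains the identity component $\Conf^0$ of $\Conf$.
\end{cor}

We also recover the pattern rigidity theorem \cite[Corollary 1.6]{Bi}. Special cases were proved earlier in \cite{Sc2,BM}, and Mj \cite{Mj} studies related questions for more general hyperbolic groups by topological methods.

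\begin{cor}\label{pattern}
For $i=1,2$, let $\mathcal J_i$ be a non-empty $G_i$-invariant family of proper compact subsets of $S^n$, each with at least two points, which is discrete for the Hausdorff metric. Then every quasiconformal homeomorphism $h$ with $h(\mathcal J_1)=\mathcal J_2$ is conformal.
\end{cor}

\subsection{Attributions}

Lemma \ref{zoom} is the standard zooming argument. It appears, along with the passage from $h$ to its derivative, in \cite[Lemmas 3.2 and 4.3]{Bi}. The plan of finding a convergent sequence of distinct maps of the form $\beta A\alpha^{-1}$ is due to Schwartz \cite{Sc2}, and is followed in \cite{BM,Bi}; what differs here is the way the sequence is produced and used. Versions of the elementary Lemma \ref{singular} occur in \cite{Tu,Sc1,Bi}. Obtaining flows by rescaling maps close to the identity is a familiar technique for groups of diffeomorphisms, developed by Nakai \cite{Na}, Rebelo \cite{Re} and Loray--Rebelo \cite{LR}; see also \cite[Section 2.2]{DKN}. The last step in the proof of Theorem \ref{flow} is the simplest case of the argument for \cite[Theorem 1.1]{Bi}. No result of these papers is assumed.

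\section{Zooming-in: Compactness}

We use the upper half-space model $\Hy^N=\R^n\times(0,\infty)$, with base point $o=(0,1)$. The homothety $x\mapsto\lambda x+v$ extends to an isometry taking $o$ to $(v,\lambda)$, so homotheties act transitively on $\Hy^N$. The proof of Theorem \ref{main} relies on three classical facts.

\begin{itemize}
\item[(A)] For any sequence $T_j\in\Conf$ there are $g_j\in G$ such that $g_jT_j$ has a convergent subsequence. (Choose $g_j$ so that $g_jT_j(o)$ stays bounded; $\Conf$ acts properly on $\Hy^N$.)
\item[(B)] Every $G$-orbit in $S^n$ is infinite. (The limit set is all of $S^n$, so $G$ is non-elementary.)
\item[(C)] A quasiconformal homeomorphism of $S^n$, $n\geq2$, is differentiable with invertible derivative almost everywhere. If the derivative is conformal almost everywhere, then the map belongs to $\Conf$. See \cite{Ge,Mo,Va}.
\end{itemize}

\subsection{Zooming-in along arbitrary sequences}

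\begin{lemma}\label{zoom}
Let $P\subset\Homeo$ be a closed set with $G_2PG_1=P$, and let $S_j,T_j\in\Conf$. There are $\phi,\psi\in\Conf$ such that
\[
p_j\in P,\quad S_j^{-1}p_jT_j\to p \text{ in }\Homeo\qquad\Longrightarrow\qquad \psi p\phi^{-1}\in P .
\]
If $G_1=G_2$ and $S_j=T_j$ for all $j$, one can take $\psi=\phi$.
\end{lemma}

\begin{pf}
By (A) there are $g_j\in G_1$ and $g_j'\in G_2$ with $g_jT_j\to\phi$ and $g_j'S_j\to\psi$ along a common subsequence. In the special case take $g_j'=g_j$. Along this subsequence the elements
\[
g_j'p_jg_j^{-1}=(g_j'S_j)(S_j^{-1}p_jT_j)(g_jT_j)^{-1}
\]
of $P$ converge to $\psi p\phi^{-1}$.
\end{pf}

\subsection{Convergence near infinity}

The next remark lets us check the hypothesis of Lemma \ref{zoom} on compact subsets of $\R^n$. Let $B_R$ denote the open ball of radius $R$ about $0$.

\begin{lemma}\label{infinity}
If $F_j\in\Homeo$ converge to an invertible affine map $L$ uniformly on compact subsets of $\R^n$, then $F_j\to L$ in $\Homeo$.
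\end{lemma}

\begin{pf}
Composing with $L^{-1}$, we may assume $L=\id$. Fix $R>0$. For large $j$ we have $|F_j(x)-x|<R$ on $\overline{B_{2R}}$. The connected set $B_R$ then contains $F_j(0)$ and misses $F_j(\partial B_{2R})$, so $B_R\subset F_j(B_{2R})$. Hence for $x\notin B_{2R}$ both $x$ and $F_j(x)$ lie in $S^n\setminus B_R$, a set whose spherical diameter tends to $0$ as $R\to\infty$. On $B_{2R}$ the convergence is uniform by hypothesis.
\end{pf}

\section{Generating translation flows}

Write $\tau_v(x)=x+v$. In this section Lemma \ref{zoom} is used with $P=H$, $G_1=G_2=G$ and $S_j=T_j$.

\begin{pf}[Proof of Theorem \ref{flow}]
Choose $x_j$ in the ball concentric with $K$ and of half its radius, such that $f_j(x_j)\neq x_j$. Put
\[
r_j=|f_j(x_j)-x_j|,\qquad T_j(x)=x_j+r_jx,\qquad F_j=T_j^{-1}f_jT_j .
\]
Then $r_j\to0$, and $v_j=F_j(0)$ is a unit vector. Pass to a subsequence so that $v_j\to v$. Given $R>0$, for large $j$ we have $T_j(B_R)\subset K$, and $DF_j(x)=Df_j(T_jx)$ on $B_R$. By the mean value inequality,
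\[
\sup_{x\in B_R}|F_j(x)-x-v_j|\ \leq\ R\,\sup_K\|Df_j-I\|\ \longrightarrow\ 0 .
\]
Thus $F_j\to\tau_v$ in $\Homeo$ by Lemma \ref{infinity}, and by Lemma \ref{zoom} the group $H$ contains a conformal conjugate of $\tau_v$. After conjugating $H$ and $G$ we may assume $\tau_v\in H$.

Now take instead $T_j(x)=jx$. For every $t\in\R$,
\[
T_j^{-1}\,\tau_v^{\lfloor jt\rfloor}\,T_j=\tau_{(\lfloor jt\rfloor/j)v}\ \longrightarrow\ \tau_{tv}.
\]
The map $\phi$ that Lemma \ref{zoom} provides for this sequence $(T_j)$ does not depend on $t$. Therefore $\phi\tau_{tv}\phi^{-1}\in H$ for all $t$.
\end{pf}

\section{Applications}

\subsection{Linear maps and double cosets}

\begin{lemma}\label{singular}
Let $A\in GL_n(\R)$ be non-conformal. If $a,b\in\Conf$ satisfy $bA=Aa$, then $a(\infty)=\infty$.
\end{lemma}

\begin{pf}
Otherwise $a^{-1}(\infty)\in\R^n$, and we can choose a hyperplane $\Pi$, with $\infty$ adjoined, which misses this point. Then $\Sigma=a(\Pi)$ is a round sphere in $\R^n$. The set $A(\Sigma)=b(A(\Pi))$ is a conformal image of a hyperplane and is bounded, so it is also a round sphere. But a linear map which takes one round sphere to another is conformal.
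\end{pf}

\begin{pf}[Proof of Theorem \ref{coset}]
By (B), choose $\gamma_j\in G_1$ such that the points $\gamma_j(\infty)$ are pairwise distinct. Let $s_j(x)=\lambda_jx+w_j$ be the homothety taking $o$ to $\gamma_j^{-1}(o)$. The maps $\alpha_j=\gamma_js_j$ fix $o$, so they converge after passing to a subsequence. The map
\[
As_jA^{-1}:x\mapsto\lambda_jx+Aw_j
\]
is again a homothety, hence conformal. By (A) there are $\delta_j\in G_2$ such that the conformal maps $\beta_j=\delta_jAs_jA^{-1}$ converge after passing to a further subsequence. Then
\[
\beta_jA\alpha_j^{-1}=\delta_jA\gamma_j^{-1}\in G_2AG_1 .
\]
If $\beta_iA\alpha_i^{-1}=\beta_jA\alpha_j^{-1}$, then $(\beta_j^{-1}\beta_i)A=A(\alpha_j^{-1}\alpha_i)$, and Lemma \ref{singular} gives $\alpha_i(\infty)=\alpha_j(\infty)$. Since homotheties fix $\infty$, this says that $\gamma_i(\infty)=\gamma_j(\infty)$, so $i=j$.
\end{pf}

\subsection{Quasiconformal maps}

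\begin{pf}[Proof of Theorem \ref{main}]
Let $P$ be the closure of $G_2hG_1$ in $\Homeo$. Then $G_2PG_1=P$, and
\begin{equation}\label{quotient}
p^{-1}q\in\hat G\qquad\text{for all }p,q\in P ,
\end{equation}
because $(G_2hG_1)^{-1}(G_2hG_1)=G_1(h^{-1}G_2h)G_1$ and $\hat G$ is closed.

By (C) there is $x_0\in\R^n$, with $h(x_0)\in\R^n$, at which $h$ has an invertible non-conformal derivative $A$. Put $T_j(x)=x_0+x/j$ and $S_j(x)=h(x_0)+x/j$. Then $S_j^{-1}hT_j\to A$ uniformly on compact subsets of $\R^n$, so by Lemmas \ref{infinity} and \ref{zoom} we have $\psi A\phi^{-1}\in P$ for some $\phi,\psi\in\Conf$. Replacing $G_1,G_2,h$ by $\phi^{-1}G_1\phi$, $\psi^{-1}G_2\psi$, $\psi^{-1}h\phi$ changes $P$ to $\psi^{-1}P\phi$ and $\hat G$ to $\phi^{-1}\hat G\phi$. We may therefore assume that $A\in P$.

Theorem \ref{coset} now gives pairwise distinct maps $p_j=\beta_jA\alpha_j^{-1}\in P$ with $\alpha_j\to\alpha$ and $\beta_j\to\beta$ in $\Conf$. Their limit $p=\beta A\alpha^{-1}$ lies in $P$, and after discarding at most one term we have $p_j\neq p$. By \eqref{quotient}, the maps
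\[
f_j=p^{-1}p_j=\alpha A^{-1}\beta^{-1}\beta_jA\alpha_j^{-1}
\]
are non-trivial elements of $\hat G$.

Let $K\subset\R^n$ be a closed ball not containing $\alpha(\infty)$. Since $A$ is a diffeomorphism of $S^n\setminus\{\infty\}$, the map
\[
(a,b,x)\longmapsto\alpha A^{-1}\beta^{-1}bAa^{-1}(x)
\]
is smooth near the compact subset $\{(\alpha,\beta)\}\times K$ of $\Conf\times\Conf\times\R^n$. On that subset its value is $x$. Hence $f_j$ is smooth on $K$ for large $j$, and $f_j\to\id$ in $C^1(K,\R^n)$.

Finally, each $f_j$ is real-analytic off a set of at most two points, and the complement of this set in $S^n$ is connected because $n\geq2$. As $f_j\neq\id$, it cannot be the identity on a non-empty open set. Theorem \ref{flow}, applied with $H=\hat G$ and $G=G_1$, gives the required flow.
\end{pf}

For Corollary \ref{all}, and only there, we use Borel's density theorem \cite{Bo}: in a finite-dimensional representation of a connected semisimple Lie group without compact factors, a subspace invariant under a lattice is invariant under the whole group.

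\begin{pf}[Proof of Corollary \ref{all}]
The group $\hat G\cap\Conf$ is closed in $\Conf$, so it is a Lie subgroup. Its Lie algebra $\mathfrak l$ is non-zero by Theorem \ref{main}, and is invariant under the adjoint action of the lattice $G_1\cap\Conf^0$. By Borel's theorem $\mathfrak l$ is an ideal of the simple Lie algebra $\mathfrak{so}(N,1)$, so it is all of $\mathfrak{so}(N,1)$.
\end{pf}

\subsection{Rigidity of patterns}

\begin{pf}[Proof of Corollary \ref{pattern}]
Both $G_1$ and $h^{-1}G_2h$ preserve $\mathcal J_1$. Hence $\hat G$ preserves the closure $\overline{\mathcal J_1}$ of $\mathcal J_1$ in the Hausdorff metric. Take $J\in\mathcal J_1$; by discreteness it is an isolated point of $\overline{\mathcal J_1}$. If $h$ is not conformal, then by Corollary \ref{all} the $\Conf^0$-orbit of $J$ is a connected subset of $\overline{\mathcal J_1}$, and so equals $\{J\}$. Since $\Conf^0$ is transitive on $S^n$, this forces $J=S^n$, a contradiction.
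\end{pf}

\end{document}
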